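\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Blowup and Global Positive Solutions in Incompressible Flows:
the Range of the Fujita Exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation $\partial_tu=\Delta u+b\cdot\nabla u+u^p$ on
$\R^d$, $d\ge2$, where $b$ is a bounded, steady, divergence free vector field.
We prove that the critical Fujita exponents of such fields fill exactly the
interval $[1+1/d,1+2/d]$. Under the restriction $b=O(|x|^{1-z})$, $1\le z\le2$,
they fill exactly $[1+z/d,1+2/d]$. The main step is the construction of a smooth
bounded steady flow in which a passive scalar decays uniformly like
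$t^{-d+o(1)}$. No bounded flow admits a larger exponent of decay.
\end{abstract}

\section{Introduction}

Let $d\ge2$. By a \emph{flow} we mean a vector field $b:\R^d\to\R^d$ with
$\dv b=0$ which is bounded together with all its derivatives. We are concerned
with the Cauchy problem
\begin{equation}\label{E}
\begin{aligned}
\partial_tu&=\Delta u+b(x)\cdot\nabla u+u^p, && t>0,\quad x\in\R^d,\\
u(0,x)&=f(x)\ge0, && x\in\R^d,
\end{aligned}
\end{equation}
where $p>1$ and $f$ is bounded, continuous and not identically zero. The
\emph{critical exponent} of the flow is
\[
p_c(b)=\inf\{p>1:\ \text{the solution of \eqref{E} is global for some } f\}.
\]
For a medium at rest, Fujita's theorem \cite{Fujita} says that $p_c(0)=1+2/d$.
Stirring dilutes the solution and may therefore prevent blowup. The problem is
to find how far it can move the critical exponent.

The influence of convection on Fujita's exponent was taken up by Bandle and
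Levine \cite{BL}; see also the survey of Deng and Levine \cite{DeL}. Related
questions concern the quenching of flames by periodic flows (Zlato\v{s}
\cite{Zlatos}) and the explosion threshold of a stirred vessel (Berestycki et
al.\ \cite{BKNR}). Nash's estimate \cite{Nash} gives $p_c(b)\le1+2/d$ for every
flow. If $b$ is the divergence of an antisymmetric matrix which is bounded
(Osada \cite{Osada}) or belongs to BMO (Seregin et al.\ \cite{SSSZ}, Qian and Xi
\cite{QX}), the heat kernel has two-sided Gaussian bounds and the exponent does
not move at all. This covers periodic flows of mean zero, however strong.
Superdiffusion has been established for shear flows with infinitely many scales
(Avellaneda and Majda \cite{AM}, Ben Arous and Owhadi \cite{BO}) and for critical
random flows (Armstrong et al.\ \cite{ABK}). However, a bounded shear flow cannot
bring the exponent below $1+2/(d+1)$, as we recall in Section 3, and the
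enhancement in \cite{ABK} is logarithmic. To our knowledge the least value of
$p_c(b)$ over bounded flows, and the set of its possible values, have not been
determined in any dimension $d\ge2$.

We fix the notion of solution as follows. Put $\LL=\Delta+b\cdot\nabla$, and let
$\{S_t,\ t\ge0\}$ be the Markov semigroup generated by $\LL$. It preserves the
Lebesgue integral, and Nash's argument, in which the drift drops out, yields
\begin{equation}\label{Nash}
\|S_tf\|_\infty\le Ct^{-d/2}\|f\|_1,\qquad t>0.
\end{equation}
Problem \eqref{E} has a unique maximal classical solution which is bounded on
compact time intervals, and this solution satisfies
\begin{equation}\label{mild}
u(t)=S_tf+\int_0^tS_{t-s}\big(u(s)^p\big)\,ds .
\end{equation}
If its lifetime $T$ is finite, then $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$,
and we speak of blowup. Otherwise $u$ is called global. For these facts, and for
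the comparison principle between bounded sub- and supersolutions, see e.g.\
Friedman \cite{Friedman}.

In this paper we determine the range of $p_c$ completely. For $1\le z\le2$ let
$\mathcal B_z$ be the set of flows such that
\begin{equation}\label{Bz}
|b(x)|\le C(1+|x|)^{1-z}\quad\text{for some } C.
\end{equation}
Thus $\mathcal B_1$ is the set of all flows, and $\mathcal B_2$ corresponds to
the scale invariant decay $1/|x|$. We prove that
\[
\{p_c(b):\ b\in\mathcal B_z\}=\Big[1+\frac zd,\ 1+\frac2d\Big].
\]
Section 2 relates \eqref{E} to the decay of $S_t$, and Section 3 gives the lower
bound for $p_c$. These two steps use standard arguments. The new part is the
proof that the lower bound is attained. In Section 4 we construct a flow made of
thin radial channels which branch as they recede from the origin, and we show
that it acts on radial functions like a diffusion with coefficient
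$|x|^{2-z}/\log|x|$. In Section 5 we deduce that
$\|S_tf\|_\infty=t^{-d/z+o(1)}$ for this flow, and obtain the global solutions.

\section{A related linear equation}

This section compares \eqref{E} with the linear equation $\partial_tv=\LL v$,
whose solution is $S_tf$. The link is a Bernoulli differential equation. The
statement below goes back to Weissler \cite{Weissler} and Meier \cite{Meier}. For
the two comparison arguments in this form see also Dozzi and L\'opez-Mimbela
\cite[Sections 3 and 4]{DLM}.

\begin{proposition}\label{linear}
{\rm(a)} If the solution of \eqref{E} is global, then
$\|S_tf\|_\infty^{p-1}\le 1/((p-1)t)$ for all $t>0$.

{\rm(b)} If $(p-1)\int_0^\infty\|S_sf\|_\infty^{p-1}\,ds<1$, then the solution is
global and
\[
u(t,x)\le B(t)S_tf(x),\qquad
B(t):=\Big(1-(p-1)\int_0^t\|S_sf\|_\infty^{p-1}\,ds\Big)^{-\frac1{p-1}}.
\]
\end{proposition}

\begin{proof}
(a) Fix $T>0$ and $x$, and let $I(t)=S_{T-t}u(t)(x)$ for $0\le t\le T$. By
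\eqref{mild} and Jensen's inequality,
\[
I'(t)=S_{T-t}\big(u(t)^p\big)(x)\ge I(t)^p,\qquad I(0)=S_Tf(x).
\]
Since $I$ is finite on $[0,T]$, we must have $(p-1)TI(0)^{p-1}\le1$.

(b) We have $B(0)=1$ and $B'=\|S_tf\|_\infty^{p-1}B^p$. Hence
$\bar u=B(t)S_tf$ is bounded and satisfies
$\partial_t\bar u-\LL\bar u\ge\bar u^p$. The comparison principle gives
$u\le\bar u$, which excludes blowup.
\end{proof}

\noindent\textbf{Remark.} Suppose that the solution is global for some $p$ and
$f$, and let $q>p$. By (a), $\|S_tf\|_\infty^{q-1}$ is integrable on
$(0,\infty)$. By (b), small multiples of $f$ then give global solutions for the
exponent $q$. Thus $p_c(b)$ is a true threshold. Moreover, \eqref{Nash} and (b)
show that
\begin{equation}\label{upper}
p_c(b)\le1+2/d\qquad\text{for every flow } b.
\end{equation}

\section{A lower bound for the critical exponent}

Let $b\in\mathcal B_z$ and $1<p\le1+z/d$, and suppose that $u$ is a global
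solution. We use the test function method (see Mitidieri and Pohozaev
\cite{MP}). Let $\theta:[0,\infty)\to[0,1]$ be smooth, with $\theta=1$ on
$[0,1/2]$ and $\theta=0$ on $[1,\infty)$. Put $p'=p/(p-1)$, take an integer
$k\ge2p'$, and define
\[
\varphi_R(t,x)=\big(\theta(t/R^z)\,\theta(|x|/R)\big)^k,\qquad R\ge1.
\]
The derivatives of $\varphi_R$ vanish outside the set
\[
E_R=\{t\le R^z,\ |x|\le R\}\setminus\{t<R^z/2,\ |x|<R/2\}.
\]
By \eqref{Bz} and $z\le2$,
\[
|\partial_t\varphi_R|+|\Delta\varphi_R|+|b\cdot\nabla\varphi_R|
\le CR^{-z}\varphi_R^{1/p}.
\]
We multiply \eqref{E} by $\varphi_R$ and integrate by parts. Since $\dv b=0$ and
$f\ge0$, H\"older's inequality gives
\begin{align*}
\iint u^p\varphi_R
&\le-\iint u\,(\partial_t\varphi_R+\Delta\varphi_R-b\cdot\nabla\varphi_R)\\
&\le CR^{(d+z)/p'-z}\Big(\iint_{E_R}u^p\varphi_R\Big)^{1/p}.
\end{align*}
The power of $R$ is nonpositive because $p\le1+z/d$. Therefore
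$\iint u^p\varphi_R$ is bounded independently of $R$, and
$u\in L^p((0,\infty)\times\R^d)$. But then the integral over $E_R$ tends to zero
as $R\to\infty$, so $u\equiv0$. This contradiction establishes the next result.

\begin{proposition}\label{blowup}
If $b\in\mathcal B_z$ and $1<p\le1+z/d$, then the solution of \eqref{E} blows up
in finite time for every $f$.
\end{proposition}

\noindent\textbf{Remarks.} 1) There is a linear counterpart. Let $f\ge0$ have
compact support, and put $\theta_R=\theta(|x|/R)$. Then
\[
\Big|\frac d{dt}\int\theta_R\,S_tf\,dx\Big|
=\Big|\int(\Delta\theta_R-b\cdot\nabla\theta_R)\,S_tf\,dx\Big|
\le C_0R^{-z}\|f\|_1.
\]
For large $t$ and $R^z=2C_0t$, at least half of the mass of $S_tf$ thus lies in
$\{|x|\le R\}$. Consequently, for some $c>0$,
\begin{equation}\label{lower}
\|S_tf\|_\infty\ge c\,t^{-d/z}\qquad\text{for large } t.
\end{equation}

2) If $b$ is a shear flow parallel to the first axis, write $x=(x_1,x')$ and use
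the test function $(\theta(t/R^2)\theta(|x_1|/R^2)\theta(|x'|/R))^k$. The same
computation gives blowup for $p\le1+2/(d+1)$, and this number is larger than
$1+1/d$. A flow with $p_c(b)=1+1/d$ has to spread the solution almost
ballistically in all $d$ directions.

\section{A flow with a large effective diffusivity}

From now on $1\le z<2$ is fixed, and constants may depend on $d$ and $z$. We
write $r=|x|$, $\omega=x/r$ and $\partial_r=\omega\cdot\nabla$. For $r\ge4$ we set
\[
\eta=\frac1{\log r},\qquad w=(\eta r^z)^{1/2},\qquad D=\eta r^{2-z},\qquad
\rho=\frac{r^z}{\eta}.
\]
These functions satisfy
\begin{equation}\label{scales}
r^{1-z}=\frac{\eta r}{w^2},\qquad D=\frac{\eta^2r^2}{w^2},\qquad
\rho=\frac{w^2}{\eta^2},\qquad 1\le w\le C\eta^2r,
\end{equation}
where the last inequality uses $z<2$.

The flow will be almost radial, with speed of order $r^{1-z}$, and it will change
sign over transversal distances of order $w$. Taylor's dispersion law
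\cite{Taylor} then suggests the radial diffusivity $(r^{1-z}w)^2=D$, and
$\rho=r^2/D$ is the time needed to reach the distance $r$. The number of channels
grows with $r$. In this respect the flow resembles the branching flows used for
heat transfer by Tobasco and Doering \cite{TD} and by Iyer and Van \cite{IV}. As
in convex integration (De Lellis and Sz\'ekelyhidi \cite{DS}), we obtain it from
an antisymmetric potential which is a sum of modulated waves.

Let $\vartheta\in C_c^\infty((1/2,2))$ satisfy
$\sum_{j\in\mathbb Z}\vartheta(2^{-j}r)^2=1$ for $r>0$. Since $d\ge2$, the sets
$\{\omega_i^2<3/4\}$, $1\le i\le d$, cover the unit sphere. Choose smooth
functions $\zeta_i$ on the sphere, supported in these sets, with
$\sum_i\zeta_i^2=1$. For $n=(j,i)$, where $j\ge3$ and $1\le i\le d$, let
\[
\chi_n=\vartheta(2^{-j}r)\,\zeta_i(\omega),\qquad
\kappa_n=8^{\,i+d\bar\jmath}\;2^{j(1-z/2)}\sqrt j,\qquad
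\phi_n=\kappa_n\omega_i,\qquad \xi_n=\nabla\phi_n .
\]
Here $\bar\jmath\in\{0,1\}$ is the remainder of $j$ modulo 2. Each $\chi_n$ is
supported in $\{r>4\}$, at most $2d$ of the supports contain a given point, and
$\sum_n\chi_n^2=1$ for $r\ge8$. Moreover,
\[
\xi_n\cdot\omega=0,\qquad |\xi_n|=\frac{\kappa_n}{r}\sqrt{1-\omega_i^2}.
\]
On the support of $\chi_n$ we thus have $\kappa_n/(2r)\le|\xi_n|\le\kappa_n/r$,
and $\kappa_n/r$ is comparable to $1/w$.

Suppose that $n\ne n'$ and that the supports of $\chi_n$ and $\chi_{n'}$ meet.
Then $|j-j'|\le1$. The powers of $8$ in $\kappa_n$ and $\kappa_{n'}$ are
different, while the ratio of the remaining factors lies in $[1/2,2]$. So one of
the two frequencies is at least four times the other. It follows that
\begin{equation}\label{nonres}
|\nabla\psi|\ge c/w\quad\text{on }
\operatorname{supp}\chi_n\cap\operatorname{supp}\chi_{n'}
\end{equation}
for all the phases $\psi=\phi_n+\phi_{n'}$, and for the phases
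$\psi=\phi_n-\phi_{n'}$ with $n\ne n'$.

Given a positive function $\mu(r)$, we write $q\in\Sym(\mu)$ if, for every
$k\ge0$, the derivatives of $q$ of order $k$ are bounded by $C_k\mu r^{-k}$,
uniformly in the indices on which $q$ depends. For example, $\xi_n\in\Sym(1/w)$
on the support of $\chi_n$. Define
\[
a_n=\frac{\sqrt{2D}\,\chi_n}{|\xi_n|},\qquad v_n=a_n|\xi_n|^2,\qquad
M_n=a_n(\omega\otimes\xi_n-\xi_n\otimes\omega),\qquad c_n=\dv M_n,
\]
where $(\dv M)_l=\sum_m\partial_mM_{lm}$. By \eqref{scales},
\begin{equation}\label{sizes}
a_n\in\Sym(\eta r),\qquad v_n\in\Sym(\eta r/w^2),\qquad c_n\in\Sym(\eta/w).
\end{equation}
Since $M_n\xi_n=v_n\omega$, the field
\begin{equation}\label{flow}
b:=\dv\sum_nM_n\sin\phi_n=\sum_n\big(v_n\,\omega\cos\phi_n+c_n\sin\phi_n\big)
\end{equation}
is smooth and vanishes for $r\le4$. It is divergence free because the $M_n$ are
antisymmetric. By \eqref{scales} and \eqref{sizes} it is $O(r^{1-z})$, and each
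differentiation costs at most a factor $C/w\le C$. Hence $b\in\mathcal B_z$.

The matrix $M_n$ is antisymmetric and $\nabla\xi_n$ is symmetric, so we also have
\begin{equation}\label{identity}
c_n\cdot\xi_n=\dv(M_n^{\mathsf T}\xi_n)=-\dv(v_n\omega).
\end{equation}

We now compute the action of $\LL$ on radial functions by adding two correctors,
as in the perturbed test function method (see Evans \cite{Evans}). Primes denote
derivatives with respect to $r$.

\begin{proposition}\label{corrector}
Let $b$ be given by \eqref{flow}. There are smooth functions $A_1,A_2$ on $\R^d$,
vanishing for $r\le4$, such that
\begin{equation}\label{Ak}
|A_k|+w|\nabla A_k|\le C\eta r^k,\qquad k=1,2,
\end{equation}
and which have the following property. If $\Phi$ is smooth and radial, and
$\widetilde\Phi=\Phi+A_1\Phi'+A_2\Phi''$, then
\begin{equation}\label{homog}
\big|\LL\widetilde\Phi-\dv(D\nabla\Phi)\big|\le C\,\frac{\eta\,\Xi}{\rho}
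\quad\text{for } r>8,\qquad\text{where }\ \Xi:=\sum_{k=1}^4r^k|\Phi^{(k)}|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi$ be one of the $\phi_n$ or one of the phases in \eqref{nonres}. On the
corresponding supports, $\nabla\psi\in\Sym(1/w)$ and $\omega\cdot\nabla\psi=0$.
If $|q|+r|\nabla q|+r^2|\nabla^2q|\le\mu$ at a point of these supports, then at
that point
\begin{align}
\Delta(q\cos\psi)&=-q|\nabla\psi|^2\cos\psi+O\Big(\frac{\mu}{wr}\Big),\label{R1}\\
b\cdot\nabla(q\cos\psi)&=O\Big(\frac{\eta\mu}{w^2}\Big).\label{R2}
\end{align}
The first formula is the product rule. The second follows from \eqref{sizes} and
\eqref{flow}, because the large terms $v_n\omega$ of $b$ are orthogonal to
$\nabla\psi$. We also note that, by \eqref{scales},
\begin{equation}\label{small}
\frac1{r^2}+\frac{\eta}{wr}+\frac{\eta^3}{w^2}\le C\,\frac{\eta}{\rho}.
\end{equation}

The first corrector is $\Phi_1=\sum_na_n\Phi'\cos\phi_n$. We apply \eqref{R1}
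with $\mu=C\eta\Xi$. The leading term of $\Delta\Phi_1$ is
$-\sum_nv_n\Phi'\cos\phi_n$, and it cancels the leading term of
$b\cdot\nabla\Phi$. Therefore
\begin{equation}\label{step1}
\Delta\Phi+b\cdot\nabla\Phi+\Delta\Phi_1
=O\Big(\frac{\Xi}{r^2}+\frac{\eta\,\Xi}{wr}\Big).
\end{equation}
Next, since $\omega\cdot\xi_{n'}=0$,
\begin{align*}
b\cdot\nabla\Phi_1=\sum_{n,n'}\Big[&v_n\,\partial_r(a_{n'}\Phi')
\cos\phi_n\cos\phi_{n'}\\
&-a_{n'}\Phi'\,(c_n\cdot\xi_{n'})\sin\phi_n\sin\phi_{n'}\Big]
+O\Big(\frac{\eta^2\Xi}{wr}\Big).
\end{align*}
The remainder consists of the terms
$c_n\cdot\nabla(a_{n'}\Phi')\sin\phi_n\cos\phi_{n'}$.

We expand the products of trigonometric functions in terms of
$\cos(\phi_n\pm\phi_{n'})$. The terms which do not oscillate come from $n=n'$. By
\eqref{identity} and the relation $a_nv_n=2D\chi_n^2$, their sum for $r>8$ is
\[
\frac12\sum_n\big[v_n\,\partial_r(a_n\Phi')+a_n\Phi'\dv(v_n\omega)\big]
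=\frac12\sum_n\dv(a_nv_n\Phi'\omega)=\dv(D\nabla\Phi).
\]
All other terms have one of the phases in \eqref{nonres}. Thus
\begin{equation}\label{step2}
b\cdot\nabla\Phi_1=\dv(D\nabla\Phi)
+\sum_\psi\big(q^1_\psi\Phi'+q^2_\psi\Phi''\big)\cos\psi
+O\Big(\frac{\eta^2\Xi}{wr}\Big).
\end{equation}
Here the sum has a bounded number of terms at each point. The coefficients
$q^k_\psi$ do not depend on $\Phi$, and they are supported in the set where
\eqref{nonres} holds. By \eqref{sizes} they belong to $\Sym(\eta^2r^k/w^2)$.

The second corrector is
\[
\Phi_2=\sum_\psi\frac{q^1_\psi\Phi'+q^2_\psi\Phi''}{|\nabla\psi|^2}\cos\psi .
\]
By \eqref{nonres}, $q_\psi^k/|\nabla\psi|^2\in\Sym(\eta^2r^k)$. So \eqref{R1} and
\eqref{R2} apply with $\mu=C\eta^2\Xi$, and give
\begin{equation}\label{step3}
\LL\Phi_2=-\sum_\psi\big(q^1_\psi\Phi'+q^2_\psi\Phi''\big)\cos\psi
+O\Big(\frac{\eta^2\Xi}{wr}+\frac{\eta^3\Xi}{w^2}\Big).
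\end{equation}
The function $\widetilde\Phi=\Phi+\Phi_1+\Phi_2$ has the stated form, and its
coefficients satisfy \eqref{Ak}. Adding \eqref{step1}, \eqref{step2} and
\eqref{step3}, and using \eqref{small}, we obtain \eqref{homog}.
\end{proof}

\section{Non explosion of $u$}

In this section $b$ is the flow \eqref{flow}. In order to apply Proposition
\ref{linear}(b) we need a uniform decay estimate for its semigroup.

\begin{theorem}\label{decay}
Let $0<\alpha<d/z$, and let $f\ge0$ be continuous with compact support. There is
a constant $C$ such that
\[
\|S_tf\|_\infty\le C(1+t)^{-\alpha},\qquad t\ge0.
\]
\end{theorem}

\begin{proof}
We construct a supersolution, first for the effective operator
$\dv(D\nabla\,\cdot\,)$ and then for $\LL$. Choose $\beta$ with
$\alpha<\beta<d/z$. Since $\beta z/d<1$, there is an $m>0$ such that
\begin{equation}\label{m}
m-\beta\ge(m+1)\,\frac{\beta z}{d}.
\end{equation}
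Put $\lambda=\beta/(mdz)$ and $\delta=(\beta-\alpha)/3$. Extend
$\rho=r^z\log r$ from $\{r\ge4\}$ to a smooth nonnegative radial function on
$\R^d$, and define
\[
\sigma=\frac{t}{t+\lambda\rho},\qquad \Phi(t,x)=t^{-\alpha}\sigma^m,\qquad t\ge1.
\]
The constants below may depend on $\alpha$, $\beta$ and $m$, but not on $t$ or
$x$.

For $r\ge4$ we have $D\rho'=(z+\eta)r$, and hence
\[
\dv(D\nabla\rho)=dz+O(\eta),\qquad D|\nabla\rho|^2=(z+\eta)^2\rho .
\]
Using $\lambda\rho\sigma/t=1-\sigma$, we find
\begin{align}
\frac t\Phi\big[\partial_t\Phi-\dv(D\nabla\Phi)\big]
&=-\alpha+m(1-\sigma)+m\lambda dz\,\sigma
-m(m+1)\lambda z^2\sigma(1-\sigma)+O(\eta)\notag\\
&=\beta-\alpha+(1-\sigma)\Big(m-\beta-(m+1)\frac{\beta z}{d}\,\sigma\Big)+O(\eta).
\label{effective}
\end{align}
The last expression is bounded, and by \eqref{m} it is at least $3\delta-C\eta$.

Let $\widetilde\Phi=\Phi+A_1\Phi'+A_2\Phi''$, as in Proposition \ref{corrector}.
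Since $r^k|\rho^{(k)}|\le C_k\rho$, we have for $r\ge4$
\[
\Xi\le C\frac{\rho}{t+\rho}\,\Phi,\qquad
r|\partial_t\Phi'|+r^2|\partial_t\Phi''|\le C\,\frac{\Phi}{t}.
\]
For $r\le8$ the first derivative of $\Phi$ in $t$, and its derivatives in $x$ of
orders one to four, are $O(\Phi/t)$. The same is true of $\partial_t\Phi'$ and
$\partial_t\Phi''$. These bounds have three consequences.

First, $|\widetilde\Phi-\Phi|\le C\eta\rho\,\Phi/(t+\rho)$ for $r\ge4$. As
$\eta\to0$ at infinity,
\begin{equation}\label{ratio}
\widetilde\Phi/\Phi\to1\quad\text{uniformly in $x$ as } t\to\infty.
\end{equation}
Second, \eqref{Ak} and \eqref{scales} give
$|\nabla\widetilde\Phi|\le C\eta\,\Xi/w=C\,\Xi/\sqrt\rho$ for $r\ge4$. Hence, on
the whole space,
\begin{equation}\label{grad}
|\nabla\widetilde\Phi|\le C\,\Phi/\sqrt t .
\end{equation}
Third, $\Xi/\rho\le C\Phi/t$ and $|\partial_t(\widetilde\Phi-\Phi)|\le C\eta\Phi/t$
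for $r\ge4$. By \eqref{homog}, the function
\[
F:=\frac t\Phi\,(\partial_t-\LL)\widetilde\Phi
\]
therefore differs from \eqref{effective} by $O(\eta)$ for $r>8$. It is also
bounded for $r\le8$. Thus $F$ is bounded, and there are constants $r_0$ and $K$
such that
\begin{equation}\label{F}
F(t,x)\ge2\delta-K\,\mathbf 1_{\{|x|\le r_0\}},\qquad t\ge1,\quad x\in\R^d.
\end{equation}

It remains to remove the negative term in \eqref{F}. Take a function
$g\in C_c^\infty(\R^d)$ with $g\ge K\mathbf 1_{\{|x|\le r_0\}}$. By \eqref{Nash}
there is a $T$ such that $\|S_Tg\|_\infty\le\delta$. The function
$h=\int_0^TS_sg\,ds$ is smooth, nonnegative and bounded, and
\[
-\LL h=g-S_Tg\ge g-\delta .
\]
Since $h$, $\LL h$ and $b$ are bounded, interior elliptic estimates show that
$\nabla h$ is bounded. Put $U=(1+h/t)\widetilde\Phi$. Then
\[
\frac t\Phi\,(\partial_t-\LL)U
=\Big(1+\frac ht\Big)F-\Big(\LL h+\frac ht\Big)\frac{\widetilde\Phi}{\Phi}
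-2\,\frac{\nabla h\cdot\nabla\widetilde\Phi}{\Phi}.
\]
By \eqref{ratio} and \eqref{grad}, the right side equals $F-\LL h+o(1)$ as
$t\to\infty$, uniformly in $x$. By \eqref{F}, $F-\LL h\ge\delta$. So there is a
$t_0\ge1$ such that
\[
(\partial_t-\LL)U\ge0,\qquad \tfrac12\Phi\le U\le2\Phi\le2t^{-\alpha}
\qquad\text{for } t\ge t_0.
\]
Since $U(t_0,\cdot)$ is continuous and positive, $f\le CU(t_0,\cdot)$ for some
$C$. The comparison principle now gives
$S_tf\le CU(t_0+t,\cdot)\le2C(t_0+t)^{-\alpha}$.
\end{proof}

Together with \eqref{lower}, the theorem shows that for every such
$f\not\equiv0$,
\[
\lim_{t\to\infty}\frac{\log\|S_tf\|_\infty}{\log t}=-\frac dz .
\]

Now let $p>1+z/d$, and choose $\alpha$ with $1/(p-1)<\alpha<d/z$. Then
$\|S_tf\|_\infty^{p-1}$ is integrable on $(0,\infty)$. By Proposition
\ref{linear}(b), the solution of \eqref{E} with initial value $\varepsilon f$ is
global for all small $\varepsilon>0$. For $p\le1+z/d$ every solution blows up, by
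Proposition \ref{blowup}. Hence $p_c(b)=1+z/d$.

If $z\le z'<2$, the flow constructed with the parameter $z'$ belongs to
$\mathcal B_{z'}\subset\mathcal B_z$ and has critical exponent $1+z'/d$. The value
$1+2/d$ is attained by $b=0$. In view of \eqref{upper} and Proposition
\ref{blowup}, we arrive at our main result.

\begin{theorem}\label{main}
Let $d\ge2$ and $1\le z\le2$. Then
\[
\{p_c(b):\ b\in\mathcal B_z\}=\Big[1+\frac zd,\ 1+\frac2d\Big].
\]
For each $q$ in this interval there is a flow $b\in\mathcal B_z$ with the
following properties. If $1<p\le q$, every solution of \eqref{E} blows up in
finite time. If $p>q$, small multiples of any compactly supported $f$ give global
solutions. In particular, the critical exponents of bounded steady incompressible
flows fill exactly the interval $[1+1/d,1+2/d]$.
\end{theorem}

\noindent\textbf{Remarks.} 1) The strength of the flow plays no role. Replacing
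$b$ by $\varepsilon b$, $\varepsilon\ne0$, amounts to replacing $a_n$ by
$\varepsilon a_n$ and $D$ by $\varepsilon^2D$. The proof of Theorem \ref{decay} is
unchanged if $\lambda$ is divided by $\varepsilon^2$. So $p_c(0)=1+2/d$, whereas
for $z=1$ we have $p_c(\varepsilon b)=1+1/d$ for all $\varepsilon\ne0$.

2) The antisymmetric potential in \eqref{flow} is $O(r^{1-z/2})$, and $z$ may be
arbitrarily close to 2. Thus neither the decay $1/|x|$ of the flow nor the
boundedness of its potential can be relaxed by any power of $|x|$ without losing
Fujita's exponent $1+2/d$.

3) Replace $u^p$ by a locally Lipschitz reaction term $G(u)\ge0$ with
$cu^p\le G(u)\le Cu^p$ for small $u\ge0$, as in combustion without ignition
temperature. Then some flow drives some positive solution uniformly to zero if and
only if $p>1+1/d$. Sufficiency follows from Theorem \ref{decay} and Proposition
\ref{linear}(b). For necessity, note that from some time on a multiple of such a
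solution is a global supersolution of \eqref{E}, and that the proof of
Proposition \ref{blowup} applies to supersolutions.

4) Theorem \ref{decay} determines the exponent of decay only. We do not know
whether a bounded steady flow can satisfy $\|S_tf\|_\infty=O(t^{-d})$ with no loss
at all.

\end{document}
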